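\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=1.3in,bottom=1.2in,left=1.1in,right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\vect}[1]{\overrightarrow{#1}}

\title{Non-cooperative self-assembly cannot count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an optimal lower bound for Winfree's abstract Tile Assembly Model at temperature~1. Suppose that a system, started from one tile at the origin, has only finite terminal assemblies. Suppose also that each of them has a marker tile at position $(a,b)\in\mathbb{N}^2$, with no tile east of it in its row, and that the marker never appears anywhere else. Then the system has at least $a+b+1$ tile types, exactly as many as a path written down tile by tile. The system may have mismatches and any number of terminal assemblies, and may grow in all directions.

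This follows from a pumping lemma that has no ``fragile'' case. Earlier pumping lemmas say that one long path can be pumped or blocked, which leaves the system free to reach its goal by another path. Ours applies to the goal itself, and its constant is the number of tile types.

In particular, Rothemund and Winfree's conjectured bound of $2N-1$ tile types holds for $N\times N$ squares grown from a corner when the opposite corner is marked. Squares with a distinguishable border need $\Omega(N)$ tile types, wherever the seed is. The case of unmarked squares is not settled here.
\end{abstract}

\section{Introduction}

A program differs from a blueprint in that it can be much smaller than what it describes. The simplest example is a loop with a counter, which does something at distance $d$ after being told only the digits of $d$. A first test for any way of programming matter is therefore whether it can count.

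The \emph{abstract Tile Assembly Model} of Winfree~\cite{Winf98} was designed to describe crystals made of DNA. Square tiles carry a glue on each side. Starting from a \emph{seed}, they attach one at a time, in any order, provided that the glues they match have total strength at least a parameter called the \emph{temperature}. Adjacent tiles are allowed to disagree on their common side, which is called a \emph{mismatch}.

At temperature~2 a tile can wait for two neighbors, and the model passes the test. Counters stop at a prescribed distance $d$ using $O(\log d)$ tile types~\cite{RW00}, or even $O(\log d/\log\log d)$~\cite{ACGH01}. With Turing machines in place of counters, one builds any scaled shape from a description of nearly minimal size~\cite{SW07}.

\paragraph{Temperature 1} In this paper a single matching glue is enough for a tile to attach. Growth then consists of paths, which interact only by getting in each other's way. This interaction is far from harmless. It is enough to simulate Turing machines in three dimensions, and in the plane if errors are tolerated~\cite{CFS11}. It also allows $|T|$ tile types to place a path of width $\Omega(|T|\log|T|)$ in all terminal assemblies, while keeping these assemblies finite~\cite{MR19}. So a non-cooperative system can reliably go further than its size. We ask whether it can also \emph{know where it is} when it gets there.

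\paragraph{Relation to other works}
Meunier and Regnault~\cite{MR13} introduced visible glues to show that a long path is either \emph{pumpable} or \emph{fragile}, the latter meaning that some other assembly can block it. The published form of this pumping lemma, with Woods~\cite{MRW20}, has a bound exponential in $|T|$. In \emph{directed} systems, those with a single terminal assembly, no path is fragile. These systems are now well understood~\cite{DPS11,MR21}, and their finite terminal assemblies have diameter linear in $|T|$ and in the size of the seed~\cite{IR24}. In undirected systems the lemma gives no direct information, since every long path might be fragile while the outcome is always the same.

For squares, Rothemund and Winfree~\cite{RW00} gave a construction with $2N-1$ tile types and conjectured that it is optimal. Ma\v{n}uch, Stacho and Stoll~\cite{MSS10} proved this bound for systems without mismatches.

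The closest result to ours is due to Meunier and Woods~\cite{MW17}. They rule out simulations of Turing machines that stay in a rectangle, with the seed at one end and the answer written at the other. We take three ideas from~\cite{MR13,MW17}: visibility, the comparison of paths by the way they turn, and the use of a blocked path to enclose others. The plan of blocking many paths in a well-chosen order also comes from~\cite{MW17}. What is new here is the order itself, which needs no assumption on where the assembly grows, and a way of blocking all the paths through a given glue with a single path. Together they remove the rectangle and give the optimal constant.

\subsection{Main result}

Let $\ell(x,y)$ be either $x$ or $x+y$, and call $\ell(p)$ the \emph{level} of a point $p$. By symmetry, everything below also holds for the six other axial and diagonal directions.

A set $M$ of tiles is \emph{unavoidable} if every terminal assembly contains one of them. It is \emph{exposed beyond level $n$} if, in every terminal assembly, each tile of $M$ can be joined to infinity through empty space without going below level $n$. For instance, a tile of level at least $n$ that is the easternmost of its row is exposed. Formal definitions are in Section~\ref{sec:defs}.

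\begin{theorem}\label{thm:main}
Let $\mathcal T=(T,\sigma,1)$ be a tile assembly system whose seed is finite, connected, and of maximal level $s$, and let $n>s$. Let $M$ be an unavoidable set of tiles, exposed beyond level $n$, in which only finitely many producible paths end.

Then there are a producible path $P$ and indices $i_{s+1}<\dots<i_n$, with $P_{i_k}$ at level $k$, that have the following property. For every nonempty set $K\subseteq[s+1,n]$ such that the tiles $P_{i_j}$, $j\in K$, all have the same type, there are $k\in K$ and a path $\Lambda$ from $P_{i_k}$ to a tile of $M$ such that
\[
P_{[1,i_j-1]}\,\bigl(\Lambda+\vect{P_{i_k}P_{i_j}}\bigr)
\]
is a producible path for every $j\in K$.
\end{theorem}

The finiteness hypothesis holds whenever all terminal assemblies are finite. As soon as $n-s>|T|$, two of the tiles $P_{i_k}$ have the same type. The theorem then says that some path to $M$ can have a segment inserted or removed, and still grow to its last tile, which is now in the wrong place. Unlike in~\cite{MR13,MRW20}, the pumping is not repeated forever, but there is no other case.

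\begin{corollary}\label{cor:count}
Let $\mathcal T=(T,\sigma,1)$ have a single-tile seed at the origin and only finite terminal assemblies. Let $B\subseteq T$ and $a,b\geq 0$. Suppose that every terminal assembly has a tile with type in $B$ at $(a,b)$, no such tile elsewhere, and no tile east of $(a,b)$ in its row. Then $|T|\geq a+b+1$.
\end{corollary}

A shortest path made of distinct tile types shows that this bound is attained for all $a$ and $b$.

\begin{corollary}\label{cor:squares}
Let $\mathcal T=(T,\sigma,1)$ have a single-tile seed, and suppose that all its terminal assemblies fill the same $N\times N$ square, with $N\geq 3$.
\begin{enumerate}
\item If the seed is a corner, and the types that can appear at the opposite corner appear nowhere else, then $|T|\geq 2N-1$.
\item If the types that can appear on the border never appear inside, then $|T|\geq (N-1)/12$, wherever the seed is.
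\end{enumerate}
\end{corollary}

Both tasks can be done by a comb with $O(N)$ tile types. The last consequence allows any seed, for instance one that encodes an input, and does not ask for an exact position.

\begin{corollary}\label{cor:output}
Let $\mathcal T=(T,\sigma,1)$ have only finite terminal assemblies, let $s$ be the easternmost column of $\sigma$, and let $B\subseteq T$. Suppose that every terminal assembly contains tiles with type in $B$, only in its easternmost column, and that this column is always one of $n,\dots,n+w-1$. Then $n-s\leq w|T|$.
\end{corollary}

In the simulations considered in~\cite[Theorem 1.2]{MW17}, a computation of $t$ steps gives $n-s\geq w(t-2)$. Hence no accepting computation of more than $|T|+2$ steps can be simulated in that way, and this remains true if the assembly may go arbitrarily far north, south and west of the seed.

These results fall short of the two main questions on undirected systems. We do not show that an \emph{unmarked} square needs many tile types. Nor do we show that the patterns painted by undirected systems are semilinear, a question raised in~\cite{DPS11}. Our proof uses both that the marker is exposed and that finitely many paths lead to it, and we do not know how to remove either hypothesis.

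\section{Definitions and basic properties}\label{sec:defs}

We write $[i,j]=\{i,\dots,j\}$ for integers $i$ and $j$. Sequences are indexed from $1$, and $P_{[i,j]}$ is the subsequence $P_i,\dots,P_j$, which is empty if $j<i$. For points $a$ and $b$ of the plane, $[a,b]$ is the segment between them, and $[a,b)$ is that segment without $b$.

\subsection{Cutting the plane with lines and curves}

\emph{Positions} are the points of $\Z^2$, and \emph{grid edges} are the unit segments between positions. Two distinct grid edges can only meet at a common endpoint.

For $k\in\Z$, let $L_k$ be the line $\ell=k-\frac12$. A point is \emph{before} $L_k$ if its level is smaller than $k-\frac12$, and \emph{beyond} $L_k$ if it is larger. A grid edge meets $L_k$ only if it joins levels $k-1$ and $k$, and then it crosses $L_k$ at its midpoint. It is \emph{forward} if it is directed towards level $k$.

We orient $L_k$ by the vector $\vec w=(0,1)$ if $\ell=x$, and $\vec w=(-1,1)$ if $\ell=x+y$. The words \emph{higher} and \emph{lower} refer to this orientation. A forward edge has the higher part of $L_k$ on its left.

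A \emph{curve} is an oriented simple polygonal line with finitely many pieces, of which the first and the last may be half-lines. By the Jordan curve theorem, a bi-infinite curve cuts the plane into two open components, its \emph{left side} and its \emph{right side}.

\subsection{The abstract Tile Assembly Model}

A \emph{tile type} is a unit square with a glue on each side, a glue being a label together with a nonnegative integer strength. Given a finite set $T$ of tile types, a \emph{tile} is an element of $\Z^2\times T$. Two tiles at adjacent positions \emph{interact} if the glues on their common side are equal and of positive strength. An \emph{assembly} $\alpha$ is a set of tiles at distinct positions that is connected by interactions, and $\dom(\alpha)$ is its set of positions.

A \emph{tile assembly system} at temperature~1 is a triple $\mathcal T=(T,\sigma,1)$, where $\sigma$ is a finite assembly over $T$, called the seed. A tile can attach to an assembly if its position is empty and it interacts with a tile of that assembly. An assembly is \emph{producible} if it results from a finite or infinite sequence of attachments to $\sigma$. It is \emph{terminal} if, moreover, no tile can attach to it. Every producible assembly is contained in a terminal one.

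\subsection{Paths and trees}

A \emph{path} is a finite sequence of tiles at distinct positions, each interacting with the next. We also regard it as a curve, by joining consecutive positions. We write $P+\vec v$ for the translation of $P$ by $\vec v$, and $\vect{P_iP_j}$ for the vector from the position of $P_i$ to that of $P_j$. A path is \emph{producible} if it avoids $\dom(\sigma)$ and its first tile interacts with $\sigma$. If there are infinitely many producible paths, K\H{o}nig's lemma gives an infinite producible assembly, and hence an infinite terminal one.

We will be choosing the order of attachments, and it is convenient to choose the tile types once and for all. For each type $t$ and each unit vector $\vec v$ such that some type interacts with $t$ in direction $\vec v$, fix one such type $\nxt(t,\vec v)$. Fix also a spanning tree of the interactions of $\sigma$.

A directed grid edge $(a,b)$ is \emph{active} in an assembly if $a$ holds a tile, of type $t$ say, $b$ is empty, and $\nxt(t,b-a)$ exists. To \emph{grow} this edge is to place that type at $b$ and add the edge to the spanning tree. A \emph{tree} is the result of a finite or infinite sequence of such steps from $\sigma$. We regard a tree both as a producible assembly and as a connected subset of the plane, namely the union of its positions and of the edges of its spanning tree. An increasing union of trees is a tree, and a tree with no active edge is terminal.

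A path is \emph{regular} if each of its tiles after the first has the type prescribed by $\nxt$. A regular path is determined by its first tile and its sequence of steps, and its translations are regular.

\subsection{Unavoidable and exposed tiles}

\begin{definition}
A set $M$ of tiles is \emph{unavoidable} if every terminal assembly contains a tile of $M$.

It is \emph{exposed beyond level $n$} if every tile of $M$ in a terminal assembly $\gamma$ has an \emph{escape curve}. This is a curve from the position of that tile to infinity, contained in $\{\ell\geq n\}$, that after its origin meets no position of $\gamma$ and no grid edge joining two positions of $\gamma$.
\end{definition}

An escape curve for $\gamma$ is also one for any smaller assembly containing the same tile. So tiles of $M$ have escape curves in all producible assemblies, and in particular their level is at least $n$.

\subsection{Visibility}

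The following is a form of the basic fact about visible glues~\cite{MR13,MW17}.

\begin{lemma}\label{lem:vis}
Let $C$ be a bi-infinite curve whose first half-line is before $L_k$, whose last half-line is beyond $L_k$, and which meets $L_k$ only by crossing it transversally. Then the open half-line of $L_k$ above the highest crossing is on the left side of $C$, and at that crossing $C$ goes towards larger levels.
\end{lemma}
\begin{proof}
A large enough circle centered on $L_k$ contains all the crossings in its interior and meets $C$ in exactly two points. The curve enters at a point before $L_k$, and leaves at a point beyond $L_k$. The open arc going clockwise from the first point to the second is on the left side of $C$, and contains the higher intersection of the circle with $L_k$. The half-line above the highest crossing meets this arc and avoids $C$, so it is on the left side. At that crossing $C$ thus has the higher part of $L_k$ on its left, which gives its direction.
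\end{proof}

\section{Roadmap of this paper}

From here until the proof of Theorem~\ref{thm:main} is complete, we fix $\mathcal T$, $s$, $n$ and $M$ as in that theorem. We try to build a terminal assembly that avoids $M$. The attempt must fail, and the path $P$ is found where it fails.

\subsection{Doors, and how to close them}
A \emph{door} is an active edge together with a curve that goes from it to infinity without touching the current assembly. Its \emph{routes} are the paths from that edge to $M$ that avoid both the curve and the assembly. To \emph{close} the door is to grow tiles that block all its routes without reaching $M$.

In Section~\ref{sec:doors} we show that one path can do this. If a path turns left from the leftmost route and then crashes, it encloses every route at once. So at a door that cannot be closed, such paths never crash.

\subsection{Initial conditions}
Paths may wind around the seed, in which case ``left'' and ``right'' lose their meaning. In Section~\ref{sec:initial} we draw a curve from the seed to infinity, and let the assembly cross it one edge at a time, from the inside out. Each crossing is a door, on one side of the curve or the other. Since $M$ is unavoidable, one of these doors cannot be closed.

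\subsection{Moving to the next line}
In Section~\ref{sec:next} we sort the routes of a door by their highest crossing of a line $L_k$, and treat these crossings from the lowest to the highest. Each is again a door, because nothing grown so far passes above it. So a door that cannot be closed leads to another one on the next line.

\subsection{Concluding the proof}
We obtain one such door on each line, all along the same path. Among doors that place the same tile type, the leftmost of their leftmost routes can be moved to all the others. This is Section~\ref{sec:conc}.

\section{Doors}\label{sec:doors}

\begin{definition}\label{def:door}
A \emph{door} is a quadruple $D=(\alpha,W,e,\rho)$, where $\alpha$ is a tree with no tile of $M$, $e=(a,b)$ is an active edge of $\alpha$, $\rho$ is a curve from an interior point $m$ of $e$ to infinity, and $W$ is a finite union of curves, such that:
\begin{enumerate}
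\item $\rho$ and $W$ contain no position, and all their points have level less than $n$;
\item $\rho$ meets $e$ only at $m$;
\item the \emph{obstacle} $O=\alpha\cup W\cup[a,m)$ is connected, and meets neither $\rho$ nor $[m,b]$.
\end{enumerate}
It is a \emph{left door} if $\rho$ leaves $e$ on the left of $e$, and a \emph{right door} otherwise.
\end{definition}

The set $W$ will hold the curves of earlier doors, which we must keep from being crossed.

A \emph{branch} of $D$ is a regular path that starts with the tile obtained by growing $e$, and meets neither $O$ nor $\rho$. A \emph{route} is a branch whose last tile, and no other, is in $M$. Prefixed with the path of $\alpha$ from the seed to $a$, a branch becomes a producible path. In particular, a door has finitely many routes.

An \emph{extension} of $D$ is a tree $\beta\supseteq\alpha$ with no tile of $M$, such that each new tile is reached in $\beta$ by $e$ followed by a branch. A route $F$ \emph{survives} in $\beta$ if the tiles of $F$ whose positions are in $\dom(\beta)$ form a prefix of $F$, possibly empty, and this prefix is a path of the tree $\beta$. In that case the rest of $F$ can be grown, so $\beta\cup F$ is a tree. A route that survives in an extension also survives in every smaller extension.

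\begin{definition}
A door is \emph{closable} if it has an extension in which no route survives.
\end{definition}

\subsection{The obstacle is on the right}

Let $F$ be a route that survives in an extension $\beta$, and choose an escape curve $E$ for the last tile of $F$ in $\beta\cup F$. Let $C_F$ be the concatenation of $\rho$ in reverse, $[m,b]$, $F$ and $E$.

\begin{lemma}\label{lem:sides}
If $D$ is a left door, then $C_F$ is a bi-infinite curve, and $O$ is on its right side.
\end{lemma}
\begin{proof}
The route $F$ avoids $\rho$ and $O$, so it does not use $e$. The curve $E$ avoids $\rho$ and $W$, whose levels are less than $n$. After its origin it also avoids $\alpha$, $e$ and $F$, which consist of positions of $\beta\cup F$ and of grid edges between them. Together with Definition~\ref{def:door}, this shows that $C_F$ is simple and disjoint from $O$.

At $m$, the curve $C_F$ arrives from the left of $e$ and continues towards $b$. So $[a,m)$ is on its right side, and since $O$ is connected, so is all of $O$.
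\end{proof}

\subsection{One path blocks all the routes}

Consider two regular paths $Y$ and $F$ that start with the tile obtained by growing $e$, and whose first steps do not go back along $e$. Suppose that neither is a prefix of the other, and let $c$ be the last tile of their common prefix. We say that $Y$ \emph{turns left from $F$ at $c$} if the step of $Y$ after $c$ comes before that of $F$ in the order: left, straight, right. These directions are relative to the edge entering $c$, which is $e$ if $c$ is the first tile.

This is a lexicographic order. No route is a prefix of another, so the routes of a door are totally ordered. A door that is not closable has at least one route, and therefore has a leftmost route.

\begin{lemma}\label{lem:block}
Let $D$ be a left door that is not closable, and let $\Lambda$ be its leftmost route. Then every regular path $Y$ that turns left from $\Lambda$ and avoids $\rho$ is a branch of $D$.
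\end{lemma}
\begin{proof}
Suppose that $Y$ is not a branch, and let $Y'$ be its longest prefix that is one. Then $Y'$ contains the common prefix of $Y$ and $\Lambda$, and the edge $f$ of $Y$ that follows $Y'$ meets $O$. This edge is not $e$ in reverse, since $Y$ is simple and its first step does not go back along $e$.

No tile of $Y'$ is in $M$. Indeed, the common prefix is a proper prefix of $\Lambda$, and a later tile in $M$ would give a route to the left of $\Lambda$. Hence $\beta=\alpha\cup Y'$ is an extension of $D$. Since $D$ is not closable, some route $F$ survives in $\beta$. This route is $\Lambda$ or is to the right of $\Lambda$, so $Y$ turns left from $F$ at some tile $c$ of $Y'$.

Let $\gamma$ be the part of the curve $Y$ that goes from $c$ to the first point of $O$ on $f$. We claim that $\gamma$ meets $C_F$ only at $c$.
\begin{itemize}
\item It avoids $\rho$ by hypothesis.
\item It avoids $[m,b]$ and $F$, except at $c$. The positions on $\gamma$ after $c$ are those of $Y'$ after $c$, and possibly one position of $\alpha$. The former are not on $F$ because $F$ survives in $\beta$, and the latter is not on $F$ because $F$ is a branch. Moreover, $f$ meets $O$, so it is not an edge of $F$.
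\item It avoids $E$. The whole edges of $\gamma$ join positions of $\beta$. If $\gamma$ ends inside $f$, then it ends on $W$, at a level less than $n$. In that case both ends of $f$ have level at most $n$, so the last piece of $\gamma$ stays below level $n$ after its first point.
\end{itemize}
Since $Y$ turns left from $F$ at $c$, the curve $\gamma$ enters the left side of $C_F$, and by the claim it stays there. But it ends on $O$, which contradicts Lemma~\ref{lem:sides}.
\end{proof}

\section{Initial conditions}\label{sec:initial}

The goal of this section is to find a first door, without assuming anything about how paths turn around the seed.

Let $Q$ be the set of points within distance $\frac15$ of the spanning tree of $\sigma$, in the maximum norm. It is a polygonal disc. Let $p_0$ be the westernmost position in the southernmost row of $\sigma$, so that $q_0=p_0-(\frac15,\frac15)$ is a corner of $Q$. We define a curve $\Sigma$ as follows. It starts at $q_0+(\frac1{10},0)$, follows the boundary of $Q$ the long way round until it reaches $q_0$, and then goes horizontally to the west.

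The curve $\Sigma$ contains no position and avoids the spanning tree of $\sigma$. It lies before $L_{s+1}$, since its levels are at most $s+\frac25$. Call \emph{gate} a grid edge that meets $\Sigma$ and has at least one end outside $\dom(\sigma)$. Each gate is crossed by $\Sigma$ exactly once, and every grid edge with exactly one end in $\dom(\sigma)$ is a gate. We number the gates $e_1,e_2,\dots$ in their order along $\Sigma$, and write $\rho_t$ for the part of $\Sigma$ that starts on $e_t$.

\begin{lemma}\label{lem:first}
There is a door $(\alpha,\emptyset,e,\rho)$ that is not closable, and such that $\rho$ lies before $L_{s+1}$.
\end{lemma}
\begin{proof}
Suppose that all such doors are closable. We build trees $\sigma=\alpha_0\subseteq\alpha_1\subseteq\cdots$ such that:
\begin{enumerate}
\item $\alpha_t$ has no tile of $M$;
\item no gate after $e_t$ is an edge of $\alpha_t$;
\item every active edge of $\alpha_t$ is a gate after $e_t$.
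\end{enumerate}
These conditions hold for $t=0$, the first one because $n>s$.

Given $\alpha_{t-1}$, if $e_t$ is active in neither direction, let $\alpha_t=\alpha_{t-1}$. Otherwise direct $e_t$ so that it is active. By condition 2, $D=(\alpha_{t-1},\emptyset,e_t,\rho_t)$ is a door. Let $\beta$ be an extension of $D$ in which no route survives. Starting from $\beta$, grow active edges that are not gates after $e_t$, until none is left. If this takes infinitely many steps, choose them so that no such edge stays active forever. Let $\alpha_t$ be the result.

Conditions 2 and 3 hold by construction. By condition 3 for $\alpha_{t-1}$, every tile of $\alpha_t$ outside $\alpha_{t-1}$ is reached by $e_t$ followed by a branch of $D$. If one of these tiles were in $M$, the first such tile on its branch would end a route that survives in $\beta$. So condition 1 holds too.

The union of the $\alpha_t$ is a tree with no tile of $M$. An active edge of this union would be active in $\alpha_t$ for all large $t$, which condition 3 forbids. The union is therefore terminal, contradicting the fact that $M$ is unavoidable.
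\end{proof}

The door given by Lemma~\ref{lem:first} may be a right door. In that case we reflect the whole system, by $(x,y)\mapsto(x,-y)$ if $\ell=x$ and by $(x,y)\mapsto(y,x)$ if $\ell=x+y$. This preserves levels and exchanges left and right. So we may assume that it is a left door.

\section{Moving a door to the next line}\label{sec:next}

\begin{lemma}\label{lem:next}
Let $D=(\alpha,W,e,\rho)$ be a left door that is not closable, and let $k\leq n$ be such that $\rho\cup W$ lies before $L_k$. Then there is a left door $D'=(\alpha',W\cup\rho,g,\rho')$ that is not closable, where:
\begin{itemize}
\item $\alpha'$ is an extension of $D$;
\item $g$ is a forward edge crossing $L_k$, and is either $e$ or an edge of a route of $D$ that survives in $\alpha'$;
\item $\rho'$ is the half-line of $L_k$ going up from the midpoint of $g$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F$ be a route of $D$. It survives in $\alpha$, so we can form $C_F$. This curve starts before $L_k$, ends beyond it, and meets it only on $[m,b]$ or on $F$. Call \emph{top edge} of $F$ the grid edge that carries the highest crossing. By Lemma~\ref{lem:vis}, the top edge is forward, and the open half-line above it is on the left side of $C_F$. By Lemma~\ref{lem:sides}, we obtain:
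\begin{equation}\label{eq:free}
\text{the half-line of $L_k$ going up from the top edge of a route does not meet $O$.}
\end{equation}

Let $g_1,\dots,g_r$ be the top edges of the routes of $D$, from the lowest to the highest. Suppose that every door $D'$ of the form given in the statement is closable. We build extensions $\alpha=\beta_0\subseteq\beta_1\subseteq\dots\subseteq\beta_r$ of $D$ such that:
\begin{enumerate}
\item the edges of $\beta_t$ that are not in $\alpha$ cross $L_k$ only on $g_t$ or lower;
\item no route whose top edge is one of $g_1,\dots,g_t$ survives in $\beta_t$.
\end{enumerate}
For $t=r$, condition 2 says that $D$ is closable, which is the contradiction we want.

Assume that $\beta_{t-1}$ is built. If no route with top edge $g_t$ survives in it, let $\beta_t=\beta_{t-1}$. Otherwise let $F$ be such a route, and let $\alpha'$ be $\beta_{t-1}$ together with the tiles of $F$ that come before the edge $g_t$. This is an extension of $D$ in which $F$ survives, and its edges outside $\alpha$ cross $L_k$ strictly lower than $g_t$. In particular $g_t$ is not an edge of $\alpha'$. Since $F$ survives, $g_t$ is active in $\alpha'$.

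Let $\rho'$ be the half-line going up from the midpoint of $g_t$. We check that $D'=(\alpha',W\cup\rho,g_t,\rho')$ is a left door.
\begin{itemize}
\item The half-line $\rho'$ has level $k-\frac12<n$, and leaves the forward edge $g_t$ on its left.
\item It avoids $\alpha$ by~\eqref{eq:free}, and it avoids the other edges of $\alpha'$ because they cross $L_k$ lower. The set $W\cup\rho$ lies before $L_k$, so it meets neither $\rho'$ nor the second half of $g_t$.
\item The new obstacle is connected. Indeed, $\rho$ starts on $e$, which is either an edge of $\alpha'$ or equal to $g_t$. In the latter case $\rho$ starts on the first half of $g_t$, since it lies before $L_k$.
\end{itemize}

By assumption $D'$ has an extension $\beta_t$ in which no route of $D'$ survives. Branches of $D'$ avoid $\alpha'$, $W$ and $\rho$, so $\beta_t$ is also an extension of $D$. They avoid $\rho'$, so condition 1 holds.

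It remains to check condition 2. Routes with a lower top edge did not survive in $\beta_{t-1}$, so they do not survive in $\beta_t$. Suppose that a route $F'$ of $D$ with top edge $g_t$ survives in $\beta_t$. The origin of $g_t$ is in $\alpha'$, so $F'$ follows the tree up to that point. Let $F''$ be the rest of $F'$. Those tiles of $F''$ that lie in $\beta_t$ are reached through $g_t$, so $F''$ avoids $\alpha'$. It avoids $W\cup\rho$ as part of a branch of $D$, and it avoids $\rho'$ because $g_t$ is the top edge. Thus $F''$ is a route of $D'$ that survives in $\beta_t$, contrary to the choice of $\beta_t$.
\end{proof}

\section{Conclusion of the proof}\label{sec:conc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from the left door of Section~\ref{sec:initial}, and apply Lemma~\ref{lem:next} with $k=s+1,\dots,n$ in turn. This gives left doors $D_k=(\alpha_k,W_k,g_k,\rho_k)$ that are not closable, with $\alpha_{s+1}\subseteq\dots\subseteq\alpha_n$. For $k>s+1$, the edge $g_k$ lies on a route of $D_{k-1}$ that survives in $\alpha_k$, so the path of $\alpha_k$ from the seed to $g_k$ goes through $g_{k-1}$.

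Grow $g_n$ in $\alpha_n$, and let $P$ be the path of the resulting tree from the seed to this last tile, without its seed tiles. It is producible, and uses $g_{s+1},\dots,g_n$ in this order. Let $P_{i_k}$ be the tile placed by $g_k$. Its position $p_k$ is at level $k$. Since $P_{[1,i_k-1]}$ is contained in $\alpha_k$, the path $P_{[1,i_k-1]}Y$ is producible for every branch $Y$ of $D_k$. Let $\Lambda_k$ be the leftmost route of $D_k$.

To compare these routes, we need to account for the direction of $g_k$. Let $H_k$ be the half-line from $p_k-(\frac12,0)$ in direction $\vec w$. If $g_k$ enters $p_k$ from the west, then $\rho_k=H_k$. Otherwise $\ell=x+y$ and $g_k$ enters from the south. Then $\rho_k$ consists of $H_k$ and of the segment from $p_k-(0,\frac12)$ to $p_k-(\frac12,0)$, whose interior meets no grid edge. In both cases $\Lambda_k$ avoids $H_k$. So its first step, if it has one, goes north, east or south, and it does not go south when $g_k$ comes from the south.

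We order sequences of steps lexicographically. First steps are ordered north, east, south. Later steps are ordered left, straight, right, and a prefix comes before its extensions. On the first steps that $\Lambda_k$ can take, this agrees with the order of Section~\ref{sec:doors} at $D_k$, whichever way $g_k$ enters.

Now let $K$ be as in the statement, and choose $k\in K$ so that $\Lambda=\Lambda_k$ comes first among the $\Lambda_j$ with $j\in K$. Fix $j\in K$ and let $Y=\Lambda+(p_j-p_k)$. This is a regular path, and it starts with $P_{i_j}$ because $P_{i_j}$ and $P_{i_k}$ have the same type. We show that it is a branch of $D_j$, which proves the theorem.

This is clear if $Y$ is a prefix of $\Lambda_j$. Otherwise $Y$ comes strictly before $\Lambda_j$, and neither is a prefix of the other. The first step of $Y$ does not go west. If $g_j$ comes from the south, it does not go south either, since it comes no later than the first step of $\Lambda_j$. So $Y$ does not use $g_j$, and it turns left from $\Lambda_j$. It avoids $H_j$ by translation, and hence it avoids $\rho_j$. By Lemma~\ref{lem:block}, it is a branch of $D_j$.
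\end{proof}

In the three corollaries all terminal assemblies are finite, so there are finitely many producible paths. We use the following reading of Theorem~\ref{thm:main}, where $p_j$ is the position of $P_{i_j}$. If $\Lambda$ ends at position $z$, then the type of its last tile can be produced at $z+p_j-p_k$ for every $j\in K$. These $|K|$ positions are on different levels.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We may assume that $a+b\geq1$. Take $\ell=x+y$, $s=0$ and $n=a+b$, and let $M$ be the set of tiles at $(a,b)$ with type in $B$. The half-line going east from $(a,b)$ is an escape curve, so the theorem applies.

Types in $B$ can be produced on one level only. Hence the $n$ tiles $P_{i_k}$ have pairwise distinct types. None of them has the type of the seed. Otherwise we could translate the path $\Lambda$ given by $K=\{k\}$ so that it starts on the seed, which would produce a type of $B$ at level $n-k$. So $|T|\geq n+1$.
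\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
The first claim is Corollary~\ref{cor:count} with $a=b=N-1$, up to symmetry.

For the second, we may assume by symmetry that the east side of the square is at least $(N-1)/2$ columns away from the seed. Take $\ell=x$, let $n$ be the column of that side, and let $z$ be one of its positions other than the two corners. Let $M$ be the set of all tiles at $z$.

Let $K$ be the set of all levels $j$ for which $P_{i_j}$ has some given type. The positions $z+p_j-p_k$ are on the border of the square, and in different columns. At most two of them are on the west or east side, and the others are on the top or bottom row. So after removing at most two levels, $K$ splits into two sets, in each of which all the $p_j$ are on the same row.

Apply the theorem again to one of these sets $K'$, if it is not empty. We get $|K'|$ distinct border positions on the row of $z$, and that row has only two. Thus $|K|\leq 2+2+2$. Summing over all types gives $6|T|\geq n-s\geq(N-1)/2$.
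\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:output}]
We may assume that $n>s$. Take $\ell=x$, and let $M$ be the set of all tiles with type in $B$. It is unavoidable. It is also exposed beyond level $n$, since in each terminal assembly its tiles are in the easternmost column. Types in $B$ can be produced in at most $w$ columns, so each type occurs at most $w$ times among the $n-s$ tiles $P_{i_k}$. Therefore $n-s\leq w|T|$.
\end{proof}

\end{document}
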